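# Greedy Determinant Maximization: Optimal Randomized Core-sets and Distributed Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Determinant maximization asks for the $k$ vectors of largest volume in a data set, and is a standard way to extract a diverse summary. On distributed data it is solved with composable core-sets. These lose a factor $k^{(1\pm o(1))k}$ when the data are split adversarially, while a centralized algorithm loses only $e^{k+o(k)}$. We show that splitting the data at random removes this gap, and we determine the optimal factor. A weighted greedy algorithm keeps $O_\varepsilon(k\log\log k)$ vectors per machine and loses $e^{(1+\varepsilon)k}$, and no core-set of subexponential size improves the constant $e$. We also obtain a polynomial-time two-round $3.93^k$-approximation, a one-pass algorithm with the same ratio for randomly ordered streams, and the optimal core-set efficiency $e^{-1/e}$ for D-optimal design. The analysis builds on that of distributed greedy column selection by Altschuler et al. (2016).

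## 1 Introduction

A data set that is too large to inspect, or to keep on one machine, is often replaced by a few representative items. How should they be chosen so that they do not repeat each other? When items are feature vectors, a widely used answer is to maximize the volume that they span. This is MAP inference in a determinantal point process (Kulesza & Taskar, 2012).

Formally, write $\det(S)$ for the determinant of the Gram matrix of a set $S$ of vectors. Given $V\subset\mathbb R^d$ and $k\le d$, *determinant maximization* asks for a set attaining
$$\mathrm{OPT}(V)=\max_{S\subseteq V,\ |S|=k}\det(S).$$

Nikolov (2015) approximates this value within $e^{k+o(k)}$ in polynomial time. For distributed data the usual tool is a *composable core-set*: each machine keeps a few of its vectors, and the problem is solved on their union. Indyk et al. (2020) constructed core-sets that lose $\tilde O(k)^k$. They also proved that core-sets of polynomial size must lose $k^{k-o(k)}$.

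That lower bound needs an adversarial partition, and a system can usually shuffle its data. Shuffling overcomes a similar barrier in submodular maximization (Mirrokni & Zadimoghaddam, 2015; Barbosa et al., 2015). To our knowledge it has remained open whether it helps for determinants, and $\tilde O(k)^k$ has been the best guarantee for random partitions too. We settle this question.

### 1.1 Our contributions

*Optimal randomized core-sets.* Under a random partition among any number of machines, core-sets of size $O_\varepsilon(k\log\log k)$ lose at most $e^{(1+\varepsilon)k}$ (Theorem 2). This does not depend on $|V|$, on $d$, or on a condition number. Conversely, core-sets of size $e^{o(k)}$ can be forced to lose $e^{(1-o(1))k}$, even with unlimited computation (Theorem 3).

On adversarial partitions the same core-sets lose at most $((1+\varepsilon)k)^k$. This removes the logarithms from the bound of Indyk et al.

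*D-optimal design.* For the fractional problem the loss is $e^{(1/e+\varepsilon)k}$, which is also tight. Thus the optimal D-efficiency of a randomized core-set is $e^{-1/e}\approx0.692$. The previous guarantee was $1/\tilde O(d)$ (Indyk et al., 2020).

*Distributed and streaming algorithms.* Adding an efficient final step gives the ratio $e^{(1+1/e+\varepsilon)k}$, where $e^{1+1/e}<3.93$. We achieve it in two rounds (Theorem 4), or in one pass over a randomly ordered stream (Theorem 5). We do not claim that $1+1/e$ is optimal among polynomial-time algorithms.

Our starting point is the analysis of column subset selection by Altschuler et al. (2016), which has two parts. First, greedy does not need submodularity if each step gains about the square of the remaining gap. Second, whether a machine would pick an item does not depend on where the item was sent, so the optimum splits into a collected part and a dispensable part. They recombine these parts at the cost of a condition number.

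We use both ideas and add two steps. Averaging over machines produces one certificate for all the lost items (Lemma 6). That certificate lets us replace them with no condition number (Lemma 4).

### 1.2 Related Work

Composable core-sets were introduced by Indyk et al. (2014). For determinants, local search gives size $k$ and loss $O(k)^{2k}$ (Mahabadi et al., 2019), and unweighted greedy gives loss $O(k)^{3k}$ (Gollapudi et al., 2023). Mahabadi & Vuong (2022) treat constrained versions. In the centralized setting, Sun & Vondrák (2026) and Bansal & Xu (2026) recently obtained singly exponential ratios under partition constraints.

For streams, Mahabadi et al. (2020) achieve $\tilde O(k)^k$. They also show that, for some $C>1$, a $C^k$-approximation needs linear space even in random order. Theorem 5 shows that the right order in that model is $2^{\Theta(k)}$.

Several of our tools are classical. For $k=d$ our greedy routine is the method of Wynn (1970) and Fedorov (1972), and Theorem 1 is the bound of Khachiyan (1996) and Kumar & Yıldırım (2005). Keeping the items that would change the solution of a sample is due to Clarkson (1995), and we count them by the method of Clarkson & Shor (1989). The rounding follows Nikolov (2015). Hiding useful vectors among symmetric decoys also underlies the lower bound of Indyk et al. (2020).

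### 1.3 Background and Notation

The set $V$ consists of $n$ labelled vectors, called *items*, and $2\le k\le n$. Ties are broken by label. We fix $\varepsilon,\delta\in(0,1]$. Our upper bounds assume that any $k$ items are linearly independent; Appendix A.5 removes this assumption.

**Definition 1.** Send each item to one of $m$ machines, independently and uniformly. A **randomized composable core-set** of size $K$ is a rule by which each machine, seeing only its own items, keeps at most $K$ of them. We write $U$ for the set of all kept items. The *loss* is $\mathrm{OPT}(V)/\mathrm{OPT}(U)$.

**Remark 1.** The function $\ln\det(S)$ is submodular, but it can be negative, and rescaling the vectors shifts it. Multiplicative guarantees for submodular functions therefore give no bound on the loss.

We work with the homogeneous multi-affine polynomial
$$p(c)=\sum_{S\subseteq V,\ |S|=k}\det(S)\prod_{v\in S}c_v .$$
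A *design* on $T\subseteq V$ is a vector $c\ge0$ supported in $T$, with sum $k$ and at least $k$ nonzero entries. Let $P(T)$ be the maximum of $p$ over designs on $T$. For $k=d$ we have $p(c)=\det(\sum_v c_vvv^\top)$, so $P(V)$ is the value of the D-optimal design problem, and $(P(U)/P(V))^{1/d}$ is the D-efficiency of $U$.

Write $\partial_S=\prod_{x\in S}\partial_x$, and let $D_u$ be the derivative in direction $u$. For $c\ge0$ with at least $k$ nonzero entries, the *score* of an item $x$ is
$$\ell_x(c)=\partial_xp(c)/p(c)>0 .$$
If $c$ is a design on $T$ and $S\subseteq T$ has size $k-j$, then
$$\partial_Sp(c)=\sum_{R\subseteq T\setminus S,\ |R|=j}\det(S\cup R)\prod_{v\in R}c_v\le\frac{k^j}{j!}\,\mathrm{OPT}(T).\tag{1}$$
In particular, $\mathrm{OPT}(T)\le P(T)\le\frac{k^k}{k!}\mathrm{OPT}(T)\le e^k\,\mathrm{OPT}(T)$.

A polynomial is *stable* if it has no zero with all coordinates in the open upper half-plane. The polynomial $\det(zI+\sum_vc_vvv^\top)$ is stable. Differentiating, or setting a variable to zero, preserves stability unless the result vanishes (see Wagner, 2011). Hence $p$, the coefficient of $z^{d-k}$, is stable.

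**Fact 1** (Gårding, 1959; Bauschke et al., 2001). *Let $h$ be a homogeneous stable polynomial of degree $j\ge1$ with nonnegative coefficients, and let $u\ge0$ satisfy $D_uh\not\equiv0$. Then $D_uh$ is stable, and both $h^{1/j}$ and $h/D_uh$ are concave on the open positive orthant.*

## 2 Greedy Algorithm for Determinant Maximization

The algorithm begins with the usual $k$ greedy picks. It then moves weight to the item of largest score until no score is much above $1$.

> **Algorithm 1** GREEDY$(T)$
>
> 1. If $|T|<k$, pick all of $T$ and return $B(T)=T$, $c(T)=0$.
> 2. Pick $k$ items in turn, each farthest from the span of the earlier ones. Let $c$ be their indicator vector.
> 3. While some $x\in T$ has $\ell_x(c)>1+\varepsilon$, pick the $x$ of largest score and take a *step* toward it. That is, let $\tau$ be the largest power of $2$ not exceeding $1-1/\ell_x(c)$, and set $c\leftarrow\frac{k}{k+\tau}(c+\tau\mathbf 1_x)$.
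> 4. Return the set $B(T)$ of picked items and the design $c(T)=c$.

Scores can be computed in polynomial time (Appendix A.5).

### 2.1 Distributed Implementation

An item $x\notin T$ *challenges* $T$ if $x\in B(T\cup x)$. Set
$$s=\Big\lceil6k\ln(2\ln k)+\frac{32k}\varepsilon\Big\rceil,\qquad L=1+\Big\lceil\frac2\varepsilon\ln\frac2{\varepsilon\delta}\Big\rceil,\qquad t=\Big\lceil3L\Big(2s+\ln\frac L\delta\Big)\Big\rceil .$$

> **Algorithm 2** CORESET (run by each machine)
>
> 1. Assign each item of the machine to one of $L$ groups, independently and uniformly.
> 2. For each group $T_g$, keep $B(T_g)$.
> 3. For each group $T_g$, also keep the items of the machine that challenge $T_g$. If there are more than $t$, keep the first $t$.

Step 3 ensures that a discarded item has normally passed $L$ tests. This is what gives the sharp constant.

## 3 Performance analysis of GREEDY

We first show that a nearly linear number of picks suffices.

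**Theorem 1.** *If $|T|\ge k$, then GREEDY$(T)$ makes at most $s$ picks, and $p(c(T))\ge(1+\varepsilon)^{-k}P(T)$.*

As in Altschuler et al., we bound the gain of a step in terms of the gap, which here is $\gamma(c)=\frac1k\ln\frac{P(T)}{p(c)}$.

**Lemma 1.** *Let $c$ be a design on $T$.*

*(a) Some $x\in T$ has $\ln\ell_x(c)\ge\gamma(c)$.*

*(b) If $\lambda=\ln\ell_x(c)>0$, a step toward $x$ raises $\ln p$ by at least $\frac16\min\{\lambda,\lambda^2\}$. In particular, the gain is at least $\varepsilon^2/24$ when $\ell_x(c)>1+\varepsilon$.*

Part (a) is a case of the next lemma. It says that scores remain valid upper bounds after any part of the solution has been fixed.

**Lemma 2.** *Let $a,u,b\ge0$, where $b$ has at least $k$ nonzero entries, and put $\Lambda=\sum_xu_x\ell_x(b)$. For $1\le j\le k$, the polynomial $q=D_a^{k-j}p$ satisfies*
$$q(u)\le(\Lambda/j)^j\,q(b).$$

*Proof of Lemma 1.* For (a), apply Lemma 2 with $j=k$, $b=c$, and $u$ an optimal design on $T$. It gives $P(T)\le(\max_{x\in T}\ell_x(c))^k\,p(c)$.

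For (b), write $\ell=e^\lambda$. Since $p$ is multi-affine and homogeneous, the step multiplies it by $(1+\tau\ell)(1+\tau/k)^{-k}$. So $\ln p$ grows by at least $\phi(\tau)=\ln(1+\tau\ell)-\tau$.

The function $\phi$ is concave with $\phi(0)=0$, and $\tau\in[\tau^*/2,\tau^*]$ for $\tau^*=1-1/\ell$. The gain is thus at least half of $\phi(\tau^*)=\lambda-1+e^{-\lambda}$. This expression is at least $\lambda^2/3$ for $\lambda\le1$. By convexity it is then at least $\lambda/3$ for $\lambda\ge1$. The last claim follows from $\ln(1+\varepsilon)\ge\varepsilon/2$. ∎

*Proof of Lemma 2.* We may assume $q\not\equiv0$ and, by continuity, $u,b>0$. Let $h=D_a^ip$ with $0\le i<k-j$. By Fact 1, $h$ is stable, and $h/D_uh$ is concave and positive on the ray $\{b+ya:y\ge0\}$. A positive concave function on a ray is nondecreasing. Differentiating at $y=0$ gives
$$\frac{D_uD_ah(b)}{D_ah(b)}\le\frac{D_uh(b)}{h(b)}.$$
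Chaining these inequalities yields $D_uq(b)/q(b)\le D_up(b)/p(b)=\Lambda$.

The function $q^{1/j}$ is concave and homogeneous of degree one. It therefore lies below its tangent plane at $b$, which passes through the origin:
$$q(u)^{1/j}\le q(b)^{1/j}\,\frac{D_uq(b)}{j\,q(b)}\le q(b)^{1/j}\,\frac\Lambda j .\qquad∎$$

*Proof of Theorem 1.* The first $k$ picks have determinant at least $\mathrm{OPT}(T)/(k!)^2$ (Çivril & Magdon-Ismail, 2009). By (1), the initial gap is at most $2\ln k$. By Lemma 1, each step lowers $\gamma$ by at least $\min\{\gamma,\gamma^2\}/(6k)$.

Thus $\gamma\le1$ after at most $\lceil6k\ln(2\ln k)\rceil$ steps. From then on $1/\gamma$ grows by at least $1/(6k)$ per step, so $\gamma\le\varepsilon$ after at most $\lceil6k/\varepsilon\rceil$ more. Each remaining step lowers $\gamma$ by at least $\varepsilon^2/(24k)$, so at most $24k/\varepsilon$ remain. With the first $k$ picks, the total is at most $s$.

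At termination all scores in $T$ are at most $1+\varepsilon$, and Lemma 1(a) gives the bound on $p$. ∎

## 4 Distributed Greedy Algorithm

We now bound the loss of CORESET, and then show how to extract a solution from $U$.

### 4.1 Analyzing the core-set

**Theorem 2.** *CORESET runs in polynomial time and has size at most*
$$L(s+t)=O\Big(\frac{\log^2(2/(\varepsilon\delta))}{\varepsilon^2}\Big(k\log\log k+\frac k\varepsilon+\log\frac1\delta\Big)\Big).$$
*For every $V$ and every $m$, the following hold.*

*(a) With probability at least $1-\delta$, $\ \mathrm{OPT}(V)\le e^{(1+5\varepsilon)k}\,\mathrm{OPT}(U)$.*

*(b) With probability at least $1-\delta$, $\ P(V)\le e^{(1/e+6\varepsilon)k}\,P(U)$.*

*(c) For every partition, random or not, $\ \mathrm{OPT}(V)\le((1+\varepsilon)k)^k\,\mathrm{OPT}(U)$.*

**Proof outline.** Each lost item has a small score under the design of its own group. Replacing lost items one at a time therefore costs about $k$ each, which gives (c). If a single design serves all of them, we can replace $j$ items together at a cost of about $k^j/j!$.

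No individual group need supply such a design, and even one badly served item can cost an unbounded factor. We therefore average the designs of all groups. An item that a fraction $q$ of the groups would reject has score at most about $1/q$ under the average. It is lost with probability at most about $q^L$, so items with large scores are rarely lost.

We begin with the way GREEDY depends on its input. Call a set $F$ *closed* if $B(F)=F$.

**Lemma 3.** *(a) If $x\notin T$ does not challenge $T$, then $|T|\ge k$, the runs on $T$ and $T\cup x$ coincide, and $\ell_x(c(T))\le1+\varepsilon$.*

*(b) Every $B(T)$ is closed. For closed $F$, we have $B(T)=F$ exactly when $T$ contains $F$ and no challenger of $F$. In that case $T$ and $F$ have the same challengers.*

*Proof.* A set with fewer than $k$ items is challenged by every outside item, and the claims about such sets are immediate.

On larger sets, each decision either takes the best item under a ranking fixed by earlier decisions, or stops because no score exceeds $1+\varepsilon$. Deleting unpicked items thus leaves the run unchanged. This proves (a) and shows that $B(T)$ is closed.

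Let $F$ be closed and $T\supseteq F$. Mark an item outside $F$ if it outranks the winner at some decision of the run on $F$, or has score above $1+\varepsilon$ at its end. If $T$ has no marked item, the runs on $T$ and $F$ coincide. Otherwise the run on $T$ picks a marked item at their first difference.

Taking $T=F\cup x$ shows that the marked items are the challengers of $F$. When $B(T)=F$, applying the same observation to $T\cup x$ shows that they are also the challengers of $T$. ∎

The next two lemmas are proved in Appendices A.1 and A.2.

**Lemma 4.** *Let $c$ be a design on a set $U\subseteq V$. In (a) and (b), suppose that a design $w$ on $V$ and a number $\eta\ge0$ satisfy*
$$\sum_{x\notin U}w_x\big(\ell_x(c)-1\big)\le\eta k.\tag{2}$$

*(a) If $w$ is the indicator vector of a $k$-set $O$, then $\det(O)\le e^{(1+\eta)k}\,\mathrm{OPT}(U)$.*

*(b) In general, $p(w)\le e^{(1/e+\eta)k}P(U)$.*

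*(c) If $x$ belongs to a $k$-set $O$ and $\ell_x(c)\le1+\varepsilon$, then $x$ can be replaced by an item of $U$ so that the determinant falls by a factor of at most $(1+\varepsilon)k$.*

An item *overflows* if it challenges a group of its machine but is not among the first $t$ challengers of that group.

**Lemma 5.** *Each item overflows with probability at most $\delta/(2s)$.*

The last lemma produces the common design.

**Lemma 6.** *Fix a design $w$ on $V$ with at most $s$ nonzero entries. With probability at least $1-\delta$, some design $c$ on $U$ satisfies (2) with $\eta=5\varepsilon$.*

*Proof.* Items are assigned independently and uniformly to $G=mL$ groups. If all groups have fewer than $k$ items, then $U=V$ and any design works. Otherwise let $c$ be $\frac1G\sum_gc(T_g)$, scaled up to have sum $k$. It is a design on $U$.

For an item $x$, define
$$A_x=\{g:\ x\text{ does not challenge }T_g\setminus x\},\qquad q_x=|A_x|/G .$$
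Call $x$ *ignored* if all $L$ groups of its machine lie in $A_x$. An item outside $U$ is either ignored or overflows.

The set $A_x$ depends only on the placement of the other items, so it is independent of the machine of $x$. The law of that placement is invariant under renaming the groups. Hence, given $q_x$, the set $A_x$ is a uniformly random set of $q_xG$ groups, and
$$\Pr[x\text{ is ignored}\mid q_x]=\binom{q_xG}{L}\Big/\binom GL\le q_x^L.\tag{3}$$

Suppose that $x$ is ignored, so that $q_x>0$. By Lemma 3(a), deleting $x$ changes no group's design, and $\ell_x(c(T_g))\le1+\varepsilon$ for every $g\in A_x$.

The function $1/\ell_x=p/\partial_xp$ is homogeneous of degree one, and it is concave by Fact 1. It is therefore superadditive. By continuity this holds for all nonnegative vectors with at least $k$ nonzero entries. Consequently
$$\frac1{\ell_x(c)}\ge\frac1G\sum_{g\in A_x}\frac1{\ell_x(c(T_g))}\ge\frac{q_x}{1+\varepsilon}.\tag{4}$$

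Let $Y$ be the sum of $w_x/q_x$ over the ignored items with $q_x<1/(1+\varepsilon)$. By (3) and the choice of $L$,
$$\mathbb E\,Y\le k(1+\varepsilon)^{-(L-1)}\le\varepsilon\delta k/2 .$$
By Markov's inequality and Lemma 5, with probability at least $1-\delta$ we have $Y\le\varepsilon k$ and no item in the support of $w$ overflows. On this event, (4) gives
$$\sum_{x\notin U}w_x(\ell_x(c)-1)\le\big((1+\varepsilon)^2-1\big)k+(1+\varepsilon)Y\le5\varepsilon k.\qquad∎$$

*Proof of Theorem 2.* The size and running time follow from Theorem 1.

For (a), apply Lemmas 6 and 4(a) to the indicator vector of an optimal set.

For (b), apply Lemmas 6 and 4(b) to $w=c(V)$. By Theorem 1, this design has at most $s$ nonzero entries and satisfies $p(w)\ge e^{-\varepsilon k}P(V)$.

For (c), start from an optimal set. Replace each of its items outside $U$ by Lemma 4(c), using the design of that item's group. ∎

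*Optimality of the constants.* The constants $1$ and $1/e$ in the exponents cannot be lowered, even by much larger core-sets.

**Theorem 3.** *Let $k\to\infty$ with $m/k\to\infty$ and $\ln(mK)=o(k)$. Consider any rule of size $K$, with unlimited computation and shared randomness. For each of the following inequalities, there is an input $V\subset\mathbb R^k$ of $m^2K$ items on which it holds with probability $1-o(1)$:*
$$\mathrm{OPT}(U)\le e^{-(1-o(1))k}\,\mathrm{OPT}(V),\qquad P(U)\le e^{-(1/e-o(1))k}\,P(V).$$
*Both inputs have $\mathrm{OPT}(V)>0$.*

The examples are in Appendix A.3.

### 4.2 Two-round algorithm

In the second round, one machine receives $U$ and computes $c=c(U)$. Starting from $S=\emptyset$, it then adds, $k$ times, the item $x\in U\setminus S$ that maximizes $\partial_{S\cup x}p(c)$.

**Theorem 4.** *This algorithm runs in polynomial time. With probability at least $1-\delta$, its output satisfies $\det(S)\ge e^{-(1+1/e+7\varepsilon)k}\,\mathrm{OPT}(V)$.*

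*Proof.* Euler's identity gives $\sum_{x\notin S}c_x\,\partial_{S\cup x}p(c)=(k-|S|)\,\partial_Sp(c)$. Since $c$ has sum $k$, each addition multiplies $\partial_Sp(c)$ by at least $(k-|S|)/k$. At the end,
$$\det(S)=\partial_Sp(c)\ge\frac{k!}{k^k}\,p(c)\ge e^{-(1+\varepsilon)k}P(U).\tag{5}$$
Now use Theorem 2(b) and $P(V)\ge\mathrm{OPT}(V)$. ∎

## 5 Further application: randomly ordered streams

Suppose that the items arrive in uniformly random order and that $n$ is known. We learn a design on a short prefix, freeze it, and use it to filter the rest.

Put $f=\varepsilon\delta/(2\ln(2k))$. If $n<k/f$, store everything. Otherwise draw $\theta$ uniformly from $\{k,\dots,k+\lceil fn\rceil-1\}$. Store the first $k$ items and let $c$ be their indicator vector. Store a later item $x$ exactly when $\ell_x(c)>1+\varepsilon$.

If such an $x$ arrives at a position at most $\theta$, also update $c$. Compare the result of one step toward $x$ with the output of GREEDY on all stored items, and keep the design with the larger value of $p$.

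**Theorem 5.** *The stored set $U$ has expected size $O(\varepsilon^{-3}\delta^{-1}k^2\log^2k\,\log n)$. With probability at least $1-\delta$, we have $\mathrm{OPT}(V)\le e^{(1+2\varepsilon)k}\,\mathrm{OPT}(U)$, and the procedure of Section 4.2 returns a set of determinant at least $e^{-(1+1/e+3\varepsilon)k}\,\mathrm{OPT}(V)$.*

The proof is in Appendix A.4.

## A Appendix

### A.1 Proof of Lemma 4

Split a $k$-set $O$ into disjoint sets $S$ and $N$, with $|N|=j\ge1$. Since $p$ is multi-affine, $D_{\mathbf 1_S}^{k-j}p=(k-j)!\,\partial_Sp$. Also $\partial_Sp(\mathbf 1_N)=\det(O)$. Lemma 2 therefore gives
$$\det(O)\le\Big(\frac1j\sum_{x\in N}\ell_x(c)\Big)^j\,\partial_Sp(c).\tag{6}$$

(a) Take $N=O\setminus U$, which we may assume is nonempty. By (2), the first factor in (6) is at most $(1+\eta k/j)^j\le e^{\eta k}$. By (1), the second is at most $\frac{k^j}{j!}\mathrm{OPT}(U)\le e^k\,\mathrm{OPT}(U)$.

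(b) Write $w=a+u$, where $a$ is supported in $U$ and $u$ outside it. We may assume $u\ne0$. Put $\beta=\|u\|_1/k+\eta$ and $b=\beta c$. Scores are homogeneous of degree $-1$, so (2) gives $\sum_xu_x\ell_x(b)\le k$. Taylor's formula, Lemma 2 and the inequality $(k/j)^j\le e^{k/e}$ yield
$$p(a+u)=p(a)+\sum_{j=1}^k\frac{D_a^{k-j}p(u)}{(k-j)!}\le p(a)+e^{k/e}\sum_{j=1}^k\frac{D_a^{k-j}p(b)}{(k-j)!}\le e^{k/e}\,p(a+b).$$
The vector $a+b$ is supported in $U$ and has sum $(1+\eta)k$. Hence $p(a+b)\le(1+\eta)^kP(U)$.

(c) Take $N=\{x\}$ in (6). Then $\det(O)\le(1+\varepsilon)\sum_{v\in U\setminus S}c_v\det(S\cup v)$, and the weights sum to at most $k$. ∎

### A.2 Proof of Lemma 5

Fix $x$, its group, and another group $g$ of the same machine. We work with the ground set $V\setminus x$, whose items enter $T_g$ independently with probability $\pi=1/(mL)$. Let $Z$ count the items of this ground set that lie on the machine and challenge $T_g$. If $x$ overflows at $g$, then $Z\ge t$.

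For a closed set $F$, let $v(F)$ be its number of challengers in the ground set. By Lemma 3(b),
$$\Pr[B(T_g)=F]=\pi^{|F|}(1-\pi)^{v(F)}.$$
This formula holds at every sampling rate. At rate $\pi/2$ it gives
$$\sum_{F\text{ closed}}(\pi/2)^{|F|}(1-\pi/2)^{v(F)}=1.$$

Put $z=1+1/(2L)$. Each challenger lands in one of the other groups of the machine with probability $(L-1)\pi$. Since $|F|\le s$,
$$\mathbb E\,z^Z=\sum_F\pi^{|F|}\big(1-\pi+(z-1)(L-1)\pi\big)^{v(F)}\le\sum_F\pi^{|F|}(1-\pi/2)^{v(F)}\le2^s .$$
We have $\ln z\ge1/(3L)$. By Markov's inequality and a union bound over $g$, the probability that $x$ overflows is at most
$$L\,2^se^{-t/(3L)}\le\delta\,(2/e^2)^s\le\delta/(2s).\qquad∎$$

### A.3 Tight examples: proof of Theorem 3

**The construction.** Let $n=m^2K$, so that $\ln n=o(k)$, and fix $j\le k$. Draw a uniformly random orthonormal basis $f_1,\dots,f_k$ of $\mathbb R^k$. Plant the vectors
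$$f_1,\dots,f_j,\ kf_{j+1},\dots,kf_k$$
at $k$ distinct random labels. All other items, the *decoys*, are independent uniform unit vectors. It suffices to prove the bounds for this random input, since averaging then gives a fixed one.

**Few of $f_1,\dots,f_j$ survive.** Fix $r\le j$. The vector $f_r$ shares its machine with another planted vector with probability at most $(k-1)/m$.

Now condition on the partition of the labels and on the randomness of the rule. Let $\rho_i$ be the probability that label $i$ is kept when all vectors on its machine are independent uniform unit vectors. Then $\sum_i\rho_i\le mK$.

Given that $f_r$ has label $i$ and is the only planted vector on its machine, the machine sees exactly this distribution. So $f_r$ is alone and kept with probability at most $\frac1n\sum_i\rho_i\le1/m$.

The expected number of survivors among $f_1,\dots,f_j$ is therefore at most $k^2/m$. With probability $1-o(1)$ there are at most $h_0=\lfloor k\sqrt{k/m}\rfloor=o(k)$.

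**A moment bound.** Let $\nu=\lceil\sqrt{k\ln n}\rceil$. Then $\nu=o(k)$ and $\ln n=o(\nu)$. If $v$ is a uniform unit vector and $\Pi$ projects onto a fixed $r$-dimensional subspace, then $\|\Pi v\|^2$ has the law $\mathrm{Beta}(r/2,(k-r)/2)$. Hence
$$\mathbb E\,\|\Pi v\|^{2\nu}=\prod_{l=0}^{\nu-1}\frac{r+2l}{k+2l}\le\Big(\frac{r+2\nu}{k+2\nu}\Big)^\nu .\tag{7}$$
This also holds, trivially, for $r=k$.

**The bound for OPT.** Take $j=k$, so that $\mathrm{OPT}(V)=1$. Put $h=k-h_0$ and
$$Q=\prod_{i=0}^{h-1}\Big(1-\frac i{k+2\nu}\Big).$$
For each fixed $y<1$ we have $\limsup\frac1k\ln Q\le\int_0^y\ln(1-z)\,dz$. Letting $y\to1$ gives $Q\le e^{-(1-o(1))k}$.

For a set $R$ of $h$ decoys, Gram–Schmidt and (7) give $\mathbb E\det(R)^\nu\le Q^\nu$. There are at most $n^k$ such sets. With probability at least $1-1/n$, all of them satisfy
$$\det(R)\le n^{(k+1)/\nu}Q\le e^{-(1-o(1))k}.$$
Every $k$-subset of $U$ contains at least $h$ decoys, and adding unit vectors cannot increase a Gram determinant. This proves the first inequality.

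**The bound for $P$.** Take $j=\lfloor k/e\rfloor$, and let $\Pi$ project onto the span of $f_1,\dots,f_j$. The planted vectors give $P(V)\ge\mathrm{OPT}(V)\ge k^{2(k-j)}$. By (7), with probability at least $1-1/n$, every decoy satisfies
$$\|\Pi v\|^2\le n^{2/\nu}\,\frac{j+2\nu}{k+2\nu}=:\frac1\alpha,\qquad\text{where }\alpha=e-o(1).$$

Define a matrix $A$ with eigenvectors $f_1,\dots,f_k$. For $r\le j$, its eigenvalue at $f_r$ is $1$ if $f_r\in U$ and $\alpha$ otherwise. For $r>j$, it is $k^{-2}$. Then $v^\top Av\le1+k^{-2}$ for every $v\in U$.

For any design $c$ on $U$, the AM–GM inequality for eigenvalues gives
$$\det(A)\,p(c)\le\Big(\frac1k\sum_vc_v\,v^\top Av\Big)^k\le(1+k^{-2})^k\le2 .$$
Therefore $P(U)\le2\alpha^{-(j-h_0)}k^{2(k-j)}\le e^{-(1/e-o(1))k}P(V)$. ∎

### A.4 Proof of Theorem 5

The case $n<k/f$ follows from (5). Otherwise $\theta\le2fn<n$.

**Memory.** Consider first the run in which the design is never frozen. Let $V_i$ be the first $i\ge k$ items, and let $U_i$ and $c_i$ be the stored set and the design at that time.

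Each discarded item had score at most $1+\varepsilon$ under some design on the stored items. So Lemma 4(c) gives $\mathrm{OPT}(V_i)\le(2k)^k\,\mathrm{OPT}(U_i)$. The update rule and Theorem 1 give $\mathrm{OPT}(U_i)\le2^kp(c_i)$. Together with (1),
$$(4k)^{-k}\,\mathrm{OPT}(V_i)\le p(c_i)\le e^k\,\mathrm{OPT}(V_i).$$

By Lemma 1(b), each update raises $\ln p$ by at least $\varepsilon^2/24$. An interval of time on which $\mathrm{OPT}(V_i)$ is constant therefore contains at most $1+24k\ln(4ek)/\varepsilon^2$ updates.

The optimum rises at time $i$ only if the $i$th item lies in every optimal subset of $V_i$. Given the set $V_i$, this has probability at most $k/i$. The expected number of intervals is thus at most $1+k\ln n$, and the expected number of updates is
$$R=O(\varepsilon^{-2}k^2\log k\log n).$$

Now freeze the design at a fixed time $\theta$. The remaining items arrive in random order. So the expected number of them that are stored is $n-\theta$ times the probability that the unfrozen run updates at time $\theta+1$. Averaging over the $\lceil fn\rceil$ values of $\theta$ bounds this by $R/f$. Hence $\mathbb E|U|\le k+R+R/f$, as claimed.

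**Approximation.** Let $O$ be an optimal set. The expected number of its items among the first $\theta$ arrivals is at most $2fk$. With probability at least $1-\delta$, there are at most $\varepsilon k/\ln(2k)$ of them.

Use Lemma 4(c) to replace those that were discarded, at a cost of at most $2k$ each. The resulting set $O'$ has $\det(O')\ge e^{-\varepsilon k}\,\mathrm{OPT}(V)$. Every item of $O'\setminus U$ has score at most $1+\varepsilon$ under the frozen design. So (2) holds for $w=\mathbf 1_{O'}$ with $\eta=\varepsilon$.

Lemma 4(a) now gives the bound on $\mathrm{OPT}(U)$. Lemma 4(b) and (5) give the bound on the output. ∎

### A.5 Calculating scores, and degenerate inputs

Let $v'$ be the component of $v$ orthogonal to the span of $S$. By the Cauchy–Binet formula,
$$\partial_Sp(c)=\det(S)\cdot e_{k-|S|}\Big(\sum_vc_v\,v'v'^\top\Big),$$
where $e_j$ is the $j$th elementary symmetric function of the eigenvalues. It can be read off a characteristic polynomial, using only inner products of items. Step sizes are powers of two in $[\varepsilon/4,1]$, so each step adds $O(\log(k/\varepsilon))$ bits to each weight.

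If some $k$ items are dependent, add $\xi I$ to the Gram matrix for a small $\xi>0$. This gives each item a private coordinate and needs no communication.

Every decision of our algorithms is determined by the signs of polynomials in $\xi$ of degree at most $k$, and the weights depend only on earlier decisions. All runs are therefore the same for all sufficiently small $\xi$. They can be carried out in polynomial time by inspecting the lowest nonzero coefficients. Our inequalities have constants independent of $\xi$, and $\det$, $\mathrm{OPT}$ and $P$ are continuous in $\xi$. Letting $\xi\to0$ proves the guarantees for arbitrary inputs.
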